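# The Virasoro Action on Baker–Akhiezer Forms and on the τ-Function from the Residue Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Grinevich–Orlov formulas for the action of vector fields on a circle on the finite-gap objects of KP theory.

**0. Introduction.** Vector fields on a circle occur in conformal field theory, where they change the complex structure of a Riemann surface, and in soliton theory, where they give non-isospectral symmetries of the KP hierarchy [1]. Krichever and Novikov [2] treated the fields that preserve the surface and asked how the other fields act on the Baker–Akhiezer function. Grinevich and Orlov [3] answered this question. Their main theorem (Theorem 3.1, there and here) gives the variations of the KP potential and of the Baker–Akhiezer $j$-form. They also found the commutators of these flows and the action on the τ-function.

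The proof in [3] first builds a two-point kernel as an improper integral in $x$. An orthogonality lemma for the quasimomentum is needed to justify the definition, and a second lemma says that the kernel inverts $\bar\partial$. A jump problem is then solved with this kernel, and the potential is recovered from its asymptotics. Later accounts describe the kernel by its analytic properties in both variables [4], [5], or by theta functions [6]. For the τ-function, [3] uses Fredholm determinants and their composition law, while [7], [8] use fermionic Fock space or the determinant bundle. The corresponding statement for formal wave functions is the Adler–Shiota–van Moerbeke formula [9]. Dickey's short proof of it [10] uses the Fay identity and its differential version.

We do not construct a solution of the jump problem. The variation of the Baker–Akhiezer form already exists, and we only have to evaluate it. We multiply it by a conjugate form with one pole and apply the residue theorem. With the pole at a finite point this gives the variation of the Baker–Akhiezer form. With the pole at infinity it gives the variation of the potential. The conjugate form comes directly from the Riemann–Roch theorem, and nothing has to be known about its dependence on the position of the pole.

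The commutators and the action on τ follow from the absence of holomorphic sections in one line bundle. For τ, the point is that a differential operator in the times preserves the conditions imposed on a form at the finite points of the surface. This replaces the determinant calculations and the Fay identities.

The statements and the jump relation (1.1) are due to Grinevich and Orlov. Pairing forms by residues is classical; it is applied to sewn surfaces in [11]. The uniqueness argument is Krichever's [12], and the continuation of a variation into the punctured disc is used for abelian differentials in [4, Lemma 1.3]. Lemma 2.1 is a standard property of vertex operators, and (3.7) is a conformal Ward identity. Our contribution is the shorter derivation.

The proof of the main theorem uses only Chapter 1 and section 2.1. Two appendices match our formulas with those of [3]. We do not treat the formal calculation of $\det\bar\partial_j$ in [3].

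## Chapter 1. Line bundles and regluing.

1.1. *Sections with one pole.* Let $\Gamma$ be a compact Riemann surface of genus $g$, with canonical bundle $K$. Let $B$ be a line bundle of degree $g-1$, and put $B^*=K\otimes B^{-1}$. The product of a section of $B$ and a section of $B^*$ is a 1-form.

We call $B$ *non-special* if it has no nonzero holomorphic section. By the Riemann–Roch theorem, $B^*$ is then non-special too. Moreover, for each point $\gamma$, each of the two bundles has a meromorphic section with a simple pole at $\gamma$ and no other pole. This section is unique up to a factor.

We also use Grauert's theorem [13, Theorem I.8.5]. For a holomorphic family of line bundles on compact Riemann surfaces, $\dim H^0$ is upper semicontinuous. Where it is constant, sections on one fibre extend holomorphically to nearby fibres. Hence non-speciality is an open condition, and a one-pole section, normalized by its principal part, is holomorphic in the parameters of the family.

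1.2. *Regluing along a circle.* Fix a point $\infty\in\Gamma$, a local parameter $z=1/\lambda$ at $\infty$, and a small circle $S=\{|z|=r\}$. Let $\Gamma_-$ be the closed disc inside $S$ and $\Gamma_+$ the closed exterior. We orient $S$ as the boundary of $\Gamma_+$. "Holomorphic on $\Gamma_\pm$" means holomorphic in a neighbourhood.

Let $f$ be a map, holomorphic near $S$ and close to the identity. Attaching $\Gamma_+$ by $f$ to the disc bounded by $f(S)$ gives a new surface. Marked points and local parameters stay where they are on the two pieces; this is the map $E$ of [3]. A $j$-form on the new surface is a pair $F_\pm$ with $F_+=f^*F_-$ near $S$.

Take $f=e^{\beta v}$, where $v=v(\lambda)\,d/d\lambda$ is any vector field holomorphic near $S$. Write $\delta_v$ for $\partial/\partial\beta$ at $\beta=0$, taken at a fixed point of $\Gamma_+$ or of $\Gamma_-$. Differentiating $F_+=f^*F_-$ gives

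$$\delta_vF_+-\delta_vF_-=L_vF\quad\text{near }S, \tag{1.1}$$

where $L_v(w\,d\lambda^j)=(vw'+jv'w)\,d\lambda^j$ is the Lie derivative.

## Chapter 2. The objects of KP theory.

2.1. *Baker–Akhiezer forms and the Cauchy kernel.* Fix $j\in\frac12\mathbb Z$, and a square root of $K$ if $j\notin\mathbb Z$. Fix a point $P_0$ and a divisor $D$ of degree $(2j-1)(g-1)$, both outside $S$. Fix an integer $n$, called $t_0$ in [3]. The times $t=(t_1,t_2,\dots)$ have finitely many nonzero entries. Put $x=t_1$, $y=t_2$, $\partial_k=\partial/\partial t_k$ and $\xi=\sum t_k\lambda^k$.

We define $B$ and $B^*$ by describing their local holomorphic sections:

| bundle | weight | divisor off $\infty$ | behaviour at $\infty$ |
|---|---|---|---|
| $B$ | $j$ | $\ge D+(n-1)P_0$ | $z^{1-n}e^{\xi}\,O(1)\,dz^j$ |
| $B^*$ | $1-j$ | $\ge -D-(n-1)P_0$ | $z^{n-1}e^{-\xi}\,O(1)\,dz^{1-j}$ |

Sections of $B$ may also have fixed multipliers along the cycles of $\Gamma_+$ (characteristics). Sections of $B^*$ then have the inverse multipliers.

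The degree of $B$ is $j(2g-2)-\deg D=g-1$. We assume that $B$ is non-special. This is exactly the condition for the Baker–Akhiezer form to exist and be unique.

The *Baker–Akhiezer form* $\psi$ and its *conjugate* $\psi^*$ are the one-pole sections of $B$ and $B^*$ with pole at $\infty$, normalized by

$$\psi=z^{-n}e^{\xi}\bigl(1-\chi z+O(z^2)\bigr)dz^j,\qquad
\psi^*=z^{n-2}e^{-\xi}\bigl(1+\chi^* z+O(z^2)\bigr)dz^{1-j}. \tag{2.1}$$

The coefficient $\chi(t)$ is the *KP potential*. The 1-form $\psi\psi^*$ has no pole except $\infty$, so its residue $\chi^*-\chi$ vanishes.

For $\gamma$ different from $\infty$, $P_0$ and the points of $D$, the *Cauchy–Baker–Akhiezer kernel* $\omega(\gamma,\cdot)$ is the one-pole section of $B^*$ with pole at $\gamma$. We normalize it by

$$\operatorname{res}_\gamma F\,\omega(\gamma,\cdot)=F(\gamma) \tag{2.2}$$

for every $j$-form $F$ holomorphic near $\gamma$. It is $2\pi i$ times the kernel (2.13) of [3]; see Appendix A.

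2.2. *The τ-function.* Put $[z]=(z,z^2/2,z^3/3,\dots)$. We quote one fact from Segal and Wilson [14, §3 and Proposition 5.14], applied to the boundary values of sections over $\Gamma_+$. Their function $\tau(t)$ is holomorphic in $t$, is nonzero where $B$ is non-special, and satisfies

$$\tau\psi=X\tau,\qquad X=z^{-n}e^{\xi}\exp\Bigl(-\sum_{k\ge1}\frac{z^k}{k}\partial_k\Bigr)dz^j. \tag{2.3}$$

The second exponential is the shift $t\mapsto t-[z]$. We write $\Psi=\tau\psi$.

For any function $\rho(t)$, the coefficient of $z^k$ in $\rho(t-[z])-\rho(t)$ is $-\partial_k\rho/k$ plus derivatives of the functions $\partial_l\rho$ with $l<k$. Induction on $k$ gives two consequences.

(a) A function invariant under $t\mapsto t-[z]$ is constant.

(b) The form $\psi$ determines every $\partial_k\ln\tau$ recursively. Thus $\tau$ is determined up to a constant factor. It is holomorphic in $\beta$ once its value at one point is chosen holomorphically, and we always make such a choice.

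2.3. *The Virasoro operators.* Put $p=n-2j$ and $a_0=p$. For $k>0$ put $a_k=\partial_k$ and $a_{-k}=kt_k$. Define

$$\mathcal L_m^{p}=\frac12\sum_{k+l=m}:\!a_ka_l\!:+\Bigl(j-\frac12\Bigr)(m+1)a_m , \tag{2.4}$$

where the colons place the larger index on the right. These are the operators (3.7) of [3]. At each of our points $t$, only finitely many terms are nonzero.

The quadratic parts $Q_m$ of (2.4) satisfy the standard relations [15, Lecture 2]

$$[Q_m,a_k]=-ka_{m+k},\qquad [Q_m,Q_k]=(m-k)Q_{m+k}+\tfrac1{12}(m^3-m)\delta_{m+k,0}.$$

The linear part multiplies the central term by $1-12(j-\frac12)^2$. Hence

$$[\mathcal L^p_m,\mathcal L^p_k]=(m-k)\mathcal L^p_{m+k}-\frac{c_j}{6}(m^3-m)\delta_{m+k,0},\qquad c_j=6j^2-6j+1. \tag{2.5}$$

**Lemma 2.1.** *For $v=\lambda^{m+1}d/d\lambda$ we have* $\ \mathcal L_m^{p+1}X-X\mathcal L_m^{p}=L_vX$.

*Proof.* Up to a constant factor, $X=\lambda^pe^{\xi}\exp(-\sum\lambda^{-k}\partial_k/k)\,d\lambda^j$. Let $a_0$ mean $p+1$ to the left of $X$ and $p$ to its right. Then $[a_k,X]=\lambda^kX$ for all $k$.

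Put $X_k=a_kX$ for $k<0$ and $X_k=Xa_k$ for $k\ge0$, so that $\lambda\partial_\lambda X=\sum_k\lambda^{-k}X_k$. For $k\le l$,

$$[a_ka_l,X]=\lambda^la_kX+\lambda^kXa_l=\lambda^lX_k+\lambda^kX_l+\epsilon_{kl}\lambda^{k+l}X .$$

Here $\epsilon_{kl}$ is $1$ if both indices are nonnegative, $-1$ if both are negative, and $0$ otherwise. The sum of $\epsilon_{kl}$ over all ordered pairs with $k+l=m$ is $m+1$. Therefore

$$[Q_m,X]=\lambda^{m+1}\partial_\lambda X+\tfrac12(m+1)\lambda^mX.$$

The linear part of (2.4) changes the coefficient $\frac12$ to $j$. ∎

## Chapter 3. The action of vector fields.

3.1. *Variation of the potential and of the Baker–Akhiezer form.* The data of 2.1 are carried to the reglued surfaces as in 1.2.

**Theorem 3.1** (Grinevich–Orlov). *For every vector field $v$ holomorphic near $S$,*

$$\delta_v\chi=-\frac1{2\pi i}\oint_S(L_v\psi)\,\psi^*, \tag{3.1}$$

$$(\partial_y-\partial_x^2-2\chi_x)\psi=0, \tag{3.2}$$

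$$(\partial_y+\partial_x^2+2\chi_x)\psi^*=0, \tag{3.3}$$

$$\delta_v\psi(\gamma)=\frac1{2\pi i}\oint_S(L_v\psi)\,\omega(\gamma,\cdot),\qquad\gamma\notin S. \tag{3.4}$$

*Proof.* By 1.1, the form $\psi$ exists for small $\beta$ and is holomorphic in $\beta$. The divisor conditions and the leading term of (2.1) do not depend on $\beta$. So $\delta_v\psi_\pm$ are holomorphic sections of $B$ over $\Gamma_\pm$, and

$$\delta_v\psi_-=z^{1-n}e^{\xi}\bigl(-\delta_v\chi+O(z)\bigr)dz^j .$$

Let $h$ be a one-pole section of $B^*$ with pole at $\gamma\notin S$. Apply the residue theorem to $\delta_v\psi_+\,h$ on $\Gamma_+$ and to $\delta_v\psi_-\,h$ on $\Gamma_-$. The boundaries are $S$ and $-S$. Adding the results and using (1.1), we get

$$\operatorname{res}_\gamma(\delta_v\psi\;h)=\frac1{2\pi i}\oint_S(L_v\psi)\,h. \tag{3.5}$$

For $h=\omega(\gamma,\cdot)$ the left side is $\delta_v\psi(\gamma)$, which gives (3.4). For $h=\psi^*$ and $\gamma=\infty$ it is $-\delta_v\chi$, which gives (3.1).

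Finally, substitute (2.1), with $\chi^*=\chi$, into the left sides of (3.2) and (3.3). They become $z^{-n}e^\xi O(z)\,dz^j$ and $z^{n-2}e^{-\xi}O(z)\,dz^{1-j}$. Derivatives in the times preserve the divisor conditions. So these two forms are holomorphic sections of $B$ and $B^*$, and they vanish. ∎

*Remark.* For $v=\lambda^{m+1}d/d\lambda$, formula (3.1) reads $\delta_v\chi=\operatorname{res}_\infty(L_v\psi)\psi^*$. For $j=n=0$ this is the non-isospectral flow of [1]. The flows commute with the KP hierarchy, because regluing produces new Baker–Akhiezer data independent of $t$.

**Theorem 3.2** (Grinevich–Orlov). *Let $u,v$ be fixed vector fields in the coordinate $z$, holomorphic near $S$. Then $[\delta_v,\delta_u]=\delta_{[v,u]}$ on $\psi$, and hence on $\chi$.*

*Proof.* Regluing by $e^{\beta v}$ and then by $e^{\alpha u}$ is regluing by $e^{\alpha u}\circ e^{\beta v}$. Apply $\partial_\beta\partial_\alpha$ at zero to $\psi_+=(e^{\beta v})^*(e^{\alpha u})^*\psi_-$:

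$$\delta_v\delta_u\psi_+-\delta_v\delta_u\psi_-=L_v\delta_u\psi_-+L_u\delta_v\psi_-+L_vL_u\psi .$$

Interchange $u$ and $v$ and subtract. We find that $[\delta_v,\delta_u]\psi$ has the jump $L_{[v,u]}\psi$ across $S$. By (1.1), $\delta_{[v,u]}\psi$ has the same jump. Their difference is a holomorphic section of $B$ on all of $\Gamma$, so it is zero. ∎

3.2. *Variation of the τ-function.* Let $\varphi(t)$ be the leading coefficient of $\psi$ at $P_0$, in a fixed local parameter. In [3], the constant factors of the τ-functions for consecutive $n$ are tied together by the rule $\tau_{n+1}=\varphi\,\tau_n$.

**Theorem 3.3** (Grinevich–Orlov). *For $v=\lambda^{m+1}d/d\lambda$, the constant factor in the τ-function of the reglued surface can be chosen so that*

$$\delta_v\tau=\mathcal L_m^{p}\,\tau . \tag{3.6}$$

*With this choice,*

$$\delta_v\Psi=\mathcal L_m^{p+1}\Psi\quad\text{on }\Gamma_+ . \tag{3.7}$$

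*Under the rule $\tau_{n+1}=\varphi\tau_n$, formula (3.6) for $n$ implies (3.6) for $n+1$, and conversely.*

*Proof.* Start with any choice of the factor, and put

$$\sigma=\delta_v\tau-\mathcal L_m^p\tau,\qquad F=\delta_v\Psi_+-\mathcal L_m^{p+1}\Psi .$$

The form $F$ satisfies the divisor conditions of $B$ on $\Gamma_+$, since $\delta_v$ and $\mathcal L_m^{p+1}$ act only on parameters. By (1.1), near $S$ we have

$$F=\delta_v\Psi_-+L_v\Psi-\mathcal L_m^{p+1}\Psi .$$

The right side continues $F$ into the punctured disc, with $e^{-\xi}F$ meromorphic at $\infty$. By (2.3) and Lemma 2.1, its expansion there is

$$X\delta_v\tau+L_vX\tau-\mathcal L_m^{p+1}X\tau=X\sigma=z^{-n}e^\xi\bigl(\sigma+O(z)\bigr)dz^j .$$

So $F-\sigma\psi$ is a holomorphic section of $B$, and therefore $F=\sigma\psi$.

The resulting equality $X\sigma=(\sigma/\tau)X\tau$ says that $\sigma/\tau$ is invariant under $t\mapsto t-[z]$. By 2.2(a) it is a constant $c$. Thus $\sigma=c\tau$ and $F=c\Psi$. Multiplying $\tau$ by $e^{-c\beta}$ makes $c=0$, which proves (3.6) and (3.7).

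The leading coefficient of $\Psi$ at $P_0$ is $\varphi\tau_n=\tau_{n+1}$. Taking this coefficient in $F=c\Psi$ gives

$$\delta_v\tau_{n+1}-\mathcal L_m^{p+1}\tau_{n+1}=c\,\tau_{n+1}.$$

So $c$ is the same for $n$ and $n+1$. ∎

By (2.5), the operators in (3.6) represent the Virasoro algebra with the central charge $c_j$ of [3].

*Appendix A. The kernel as an integral in $x$.* We check that $\omega$ is the kernel used in [3].

Near $\infty$ write $\omega(\gamma,\cdot)=z^{n-1}e^{-\xi}(b+O(z))\,dz^{1-j}$. The 1-form $\psi\,\omega(\gamma,\cdot)$ has residue $\psi(\gamma)$ at $\gamma$ and residue $b$ at $\infty$, so $b=-\psi(\gamma)$. The principal part of $\omega(\gamma,\cdot)$ at $\gamma$ does not depend on $x$. Hence $\partial_x\omega(\gamma,\cdot)-\psi(\gamma)\psi^*$ is a holomorphic section of $B^*$, and

$$\partial_x\omega(\gamma,\gamma')=\psi(\gamma)\psi^*(\gamma'). \tag{A.1}$$

It remains to find the constant of integration. Let $q$ be the quasimomentum: the abelian integral with real periods, holomorphic off $\infty$, with $iq=\lambda+O(1)$. For real $s$, multiplication by $e^{isq}$ gives

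$$\omega(\gamma,\gamma')\big|_{x+s}=e^{is(q(\gamma)-q(\gamma'))}\,\omega_s(\gamma,\gamma'),$$

where $\omega_s$ is the kernel of $B$ twisted by the multipliers $\exp(-is\oint dq)$.

By Dirichlet's approximation theorem, these $2g$ multipliers tend to $1$ along some sequence $s_\nu\to+\infty$. By 1.1, $\omega_{\pm s_\nu}\to\omega$. If $\operatorname{Im}q(\gamma)\ne\operatorname{Im}q(\gamma')$, the exponential factor decays at one end of the real axis. So $\omega$ tends to zero along a sequence going to that end. Whenever the integral from that end converges, (A.1) therefore gives

$$\omega(\gamma,\gamma')=\int_{\mp\infty}^x\psi(\gamma)\psi^*(\gamma')\,dx' .$$

Up to the factor $2\pi i$, this is the definition in [3]. For fixed $\gamma$, only finitely many $\gamma'\in S$ have been excluded, because $\operatorname{Im}q$ is real analytic on $S$ and is nonconstant there by the maximum principle on $\Gamma_+$. These points do not affect (3.4).

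*Appendix B. The variation of $\ln\tau$ as a contour integral.* For $z=1/\lambda$ and $z'=1/\mu$, put

$$\omega^0=\frac{(z/z')^{1-n}}{z'-z}\,dz^jdz'^{\,1-j}=\frac{(\lambda/\mu)^p}{\mu-\lambda}\,d\lambda^jd\mu^{1-j},$$

$$G=e^{\xi(\lambda)-\xi(\mu)}\,\frac{\tau(t-[z]+[z'])}{\tau(t)} .$$

In [14], formula (2.3) is proved for all $\xi$ holomorphic on a closed disc in the $\lambda$-plane. Using a circle slightly outside $S$, we may therefore apply it at the times $t+[z']$, first for small $z'$. This shift multiplies $e^\xi$ by $z/(z-z')$. So $\omega^0G$, as a form in $z$, is a multiple of $\psi(\cdot\,,t+[z'])$. It extends to a one-pole section of $B$ with pole at $z'$.

Multiply this section by $\omega(\gamma,\cdot)$. The two residues are $(\omega^0G)(\gamma,z')$ and $-\omega(\gamma,z')$. Hence $\omega=\omega^0G$, and by analyticity this holds up to and on $S$.

Put $J(\mu)=\sum_ka_k\mu^{-k-1}$ and $\varepsilon=\lambda-\mu$. Then $(\lambda/\mu)^pG=\tau^{-1}:\!\exp\int_\mu^\lambda J\!:\tau$, so

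$$\omega=-\tau^{-1}\Bigl(\frac1\varepsilon+J+\frac\varepsilon2\bigl(:\!J^2\!:+J'\bigr)+O(\varepsilon^2)\Bigr)\tau\;d\lambda^jd\mu^{1-j}.$$

The kernel $\omega^0$ has the same expansion with $J$ replaced by $p/\mu$. For $v=\lambda^{m+1}d/d\lambda$ acting on the first variable, taking the residue gives

$$-\frac1{2\pi i}\oint_SL_v(\omega-\omega^0)\big|_{\lambda=\mu}=\frac{\mathcal L_m^p\tau}{\tau}-\delta_{m,0}\Bigl(\frac{p^2}2+\Bigl(j-\frac12\Bigr)p\Bigr).$$

By Theorem 3.3,

$$\delta_v\ln\tau=-\frac1{2\pi i}\oint_SL_v(\omega-\omega^0)\big|_{\lambda=\mu}+\text{const}. \tag{B.1}$$

The $t$-derivatives of both sides are linear and continuous in $v$. For the left side this follows from (3.4) and 2.2(b). Laurent expansion therefore extends (B.1) to every $v$ holomorphic near $S$. The constant is absorbed by the normalization of τ.

This is formula (3.5) of [3], which is printed there with the opposite sign. For our orientation of $S$, the sign in (B.1) is the one that agrees with (3.1): differentiate in $x$ and use (A.1) together with $\chi=\partial_x\ln\tau$.
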